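\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Dynamic surface critical behavior of isotropic Heisenberg magnets
at the extraordinary-log transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium spin dynamics at the surface of a three-dimensional critical
Heisenberg ferromagnet is determined for strong surface exchange, where the
statics is of the extraordinary-log type. A dynamic field theory for the
surface layer is constructed, its boundary counterterms are classified, and its
loop expansion is shown to be governed by a coupling that vanishes in the
infrared. The scaling laws known from the ordinary transition fail in this
regime. The characteristic surface frequency varies as
$[p^2\ln(1/p)]^{\mathfrak z/2}$ rather than as $p^{\mathfrak z}$, where
$\mathfrak z$ is the dynamic bulk exponent. The asymptotic scaling function of
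the dynamic surface structure factor is obtained in closed form, up to one
universal angle. It implies a universal lower bound on the damping of surface
spin waves. For the antiferromagnet the scaling function contains no parameter.
\end{abstract}

\maketitle

Near a critical point, the slow fluctuations at a surface depend on only a few
properties of the system: its dynamic bulk universality class \cite{HH77}, its
static surface universality class \cite{Diehl}, and the conservation laws obeyed
at the boundary \cite{DD,DJ92}. Every new static surface class therefore poses
a new dynamic problem.

For isotropic Heisenberg ferromagnets, Krech, Karl, and Diehl
\cite{KKD,DKK} treated this problem at the \emph{ordinary} transition. They
derived scaling laws for the dynamic surface structure factor, confirmed them
by simulations, and represented the scaling function by a fit. As was usual at
the time, they took this transition to be the only one in $d=3$ dimensions.
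Metlitski \cite{Met} has since predicted that strong surface exchange leads to
an \emph{extraordinary-log} transition, at which surface correlations decay as
a power of $\ln r$. Simulations of the $O(3)$ model have found it, together with
a special transition that separates it from the ordinary one
\cite{DBN,PT,PTM}. Bootstrap and fuzzy-sphere calculations provide further
support \cite{Pad,LY,FW}.

These results concern statics. Recent dynamic work deals with parameter ramps
under relaxational dynamics \cite{SY}, including ramps to the special point
from an extraordinary-log \emph{initial state} \cite{LWYY}. We know of no
theory of the \emph{equilibrium} dynamics at the extraordinary-log transition
of a classical magnet. We develop one by means of (i) a scaling argument, which
identifies the time scale, and (ii) a field-theoretic renormalization group
(RG) analysis, from which the results are derived.

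We shall find that the surface modes are \emph{faster} than bulk modes of the
same wavelength, by a factor that diverges logarithmically. Because of this
separation of time scales, the \emph{scaling function} can be calculated along
with the exponents, directly in three dimensions. The derivation is an RG
calculation based on the premises (a)--(c) below, not a mathematical
theorem about the lattice model.

We use the model of Ref.~\cite{KKD}. Unit spins $\boldsymbol S_{\boldsymbol i}$
occupy the sites $\boldsymbol i=(\boldsymbol r,z)$, $z=0,1,\ldots$, of a
semi-infinite simple cubic lattice and precess according to
\begin{equation}\label{eom}
\dot{\boldsymbol S}_{\boldsymbol i}
=\frac{\partial\mathcal H}{\partial\boldsymbol S_{\boldsymbol i}}
\times\boldsymbol S_{\boldsymbol i}\;,\qquad
\mathcal H=-\sum_{\langle\boldsymbol i,\boldsymbol j\rangle}
J_{\boldsymbol{ij}}\,\boldsymbol S_{\boldsymbol i}\cdot\boldsymbol S_{\boldsymbol j}\;.
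\end{equation}
In units of the temperature, the nearest-neighbor coupling is $J_1$ within the
layer $z=0$ and $J$ elsewhere. The bulk is critical. We denote by
$C_{11}(\boldsymbol r,t)$ the equilibrium correlation function of one component
of the surface spins. Its Fourier transform in space and time is
$\hat C_{11}(\boldsymbol p,\omega)$, and
$\chi_{11}(p)=\int\hat C_{11}\,d\omega/2\pi$ is the static structure factor.
The laws found in Refs.~\cite{KKD,DKK} read
\begin{equation}\label{ord}
\hat C_{11}(\boldsymbol p,\omega)=p^{\eta_\|-1-\mathfrak z}\,
\sigma_{\rm ord}(\omega p^{-\mathfrak z})\;,\qquad
\hat C_{11}(\boldsymbol 0,\omega)\propto
|\omega|^{-(\mathfrak z+1-\eta_\|)/\mathfrak z}\;,
\end{equation}
with the surface exponent $\eta_\|=\eta_\|^{\rm ord}$.

Our premises are the following.

(a) A fixed surface field produces the \emph{normal} transition, with a
magnetization profile $m(z)\propto z^{-(1+\eta)/2}$. Apart from the identity,
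its boundary operator of lowest scaling dimension is the tilt operator
$\boldsymbol\tau$, which describes the transverse spin components and has
dimension exactly $2$ \cite{BM,Met,PTM}.

(b) For large $J_1/J$, the statics is that of a two-dimensional nonlinear sigma
model of stiffness $1/g$ coupled to the normal boundary \cite{Met}. At the
length scale $e^l$, the coupling $g$ and the squared amplitude $Z$ of the
surface spin obey
\begin{equation}\label{flow}
\frac{dg}{dl}=-\alpha g^2+O(g^3)\;,\qquad
\frac{d\ln Z}{dl}=-\frac g\pi+O(g^2)\;,
\end{equation}
with a universal $\alpha>0$. Hence $g\approx1/(\alpha l)$ and
$Z\approx3B\,l^{-q}$, where $q=1/(\pi\alpha)$ and $B$ is a nonuniversal
constant. Further, $C_{11}(\boldsymbol r,0)\approx B(\ln r)^{-q}$, and
$\chi_{11}(p)\approx2Zg/(3p^2)$ with $l=\ln(1/p)$. The estimate
$\alpha=0.190(4)$ \cite{PTM} gives $q=1.68(4)$.

(c) The bulk dynamics is that of model J, so that $\mathfrak z=(5-\eta)/2$
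\cite{HH69,BJW76}; energy conservation is irrelevant \cite{DKK}. As in
Refs.~\cite{DD,DJ92,KKD,DKK}, we take a boundary to modify the dynamic field
theory only locally. Thus dynamic scaling with the exponent $\mathfrak z$ holds
at the normal transition. The boundary operators of the dynamic theory are
built from the static ones, their response partners, time derivatives, and the
fields associated with the conservation law.

With $\eta=0.03784(5)$ \cite{Has} one has $\mathfrak z=2.48108(3)$. The exponent
that will occur throughout is
\begin{equation}\label{a}
a\equiv\frac2{\mathfrak z}=\frac4{5-\eta}=0.80610(1)\;.
\end{equation}

Let us begin with a \emph{scaling} estimate. A rotation of the surface spins at
frequency $\omega$ is followed by the bulk down to a depth
$\xi_\omega\sim|\omega|^{-1/\mathfrak z}$. Twisting a critical region of this
thickness costs a free energy of order $\xi_\omega^{-2}\sim|\omega|^a$ per unit
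area and squared angle. The restoring force within the surface is $p^2/g$.
The two balance when $\xi_\omega\sim\sqrt g/p$. Since $g\to0$, this depth is
much smaller than the wavelength. The bulk should therefore respond as if the
rotation were uniform along the surface, and a uniform response can only be a
power of $\omega$.

The precise result is the following. For $p\to0$ at fixed
$x=\omega/\omega_p\ne0$,
\begin{align}
\hat C_{11}(\boldsymbol p,\omega)&\approx\frac{\chi_{11}(p)}{\omega_p}\,\sigma(x)\;,
\qquad
\omega_p=\Big[\frac\alpha\kappa\,p^2\ln\frac1p\Big]^{\mathfrak z/2},\label{main}\\
\sigma(x)&=\sum_\pm\frac{|x|^{a-1}\sin\gamma_\pm}
{1+2|x|^a\cos\gamma_\pm+|x|^{2a}}\;,\qquad
\gamma_\pm=\frac{\pi a}2\pm\theta\;.\label{sigma}
\end{align}
The constant $\kappa>0$ is set by the bulk time scale and does not depend on
$J_1$. The angle $\theta$ is universal and satisfies $|\theta|\le\pi a/2$.
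With $l_\omega\equiv\mathfrak z^{-1}\ln(1/|\omega|)$, the uniform and local
spectra behave for $\omega\to0$ as
\begin{align}
\hat C_{11}(\boldsymbol 0,\omega)&\approx
\frac{4B\sin(\pi a/2)\cos\theta}{\kappa\,|\omega|^{1+a}\,l_\omega^{\,q}}\;,\label{C0}\\
\int\frac{d^2p}{(2\pi)^2}\,\hat C_{11}(\boldsymbol p,\omega)&\approx
\frac{B}{\alpha\,\mathfrak z\,|\omega|\,l_\omega^{\,q+1}}\;.\label{Cloc}
\end{align}
The sign $\approx$ means that the ratio of the two sides tends to one.

To derive these laws, we separate the surface layer
$\boldsymbol n(\boldsymbol r,t)\equiv\boldsymbol S_{\boldsymbol r,0}(t)$ from the
\emph{substrate} $z\ge1$, on which it acts as a time-dependent surface field.
For the layer, (\ref{eom}) states that $\boldsymbol n\times\dot{\boldsymbol n}$
equals the part of $\partial\mathcal H/\partial\boldsymbol n$ perpendicular to
$\boldsymbol n$. We enforce this with an auxiliary field
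$\tilde{\boldsymbol n}\perp\boldsymbol n$ \cite{BJW76} and obtain the action
\begin{align}
\mathcal J&=-\int\!dt\sum_{\boldsymbol r}\tilde{\boldsymbol n}\cdot
\Big[\frac1{g_0}\nabla^2\boldsymbol n+\boldsymbol n\times\dot{\boldsymbol n}\Big]
+\mathcal W[\boldsymbol n,\tilde{\boldsymbol n}]\;,\label{action}\\
e^{-\mathcal W}&=\Big\langle\exp\Big(J\!\int\!dt\sum_{\boldsymbol r}
\tilde{\boldsymbol n}\cdot\boldsymbol S_{\boldsymbol r,1}\Big)
\Big\rangle_{\boldsymbol n}\;.\label{W}
\end{align}
Here $g_0=1/J_1$, and $\nabla^2$ is the lattice Laplacian of the layer. The
average is over the motion of the substrate for a prescribed history of
$\boldsymbol n$. The usual Jacobian, which cancels closed response loops, is
understood. No approximation has been made so far.

We expand in $\psi=n^1+in^2$ about $\boldsymbol n=\boldsymbol e_3$. The vertices
of $\mathcal W$ are then cumulants and response functions of the substrate
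beneath a \emph{pinned} layer. They belong to the normal transition and are
independent of $g_0$. We first determine the quadratic ones.

Let $h=J(S^1_{\boldsymbol r,1}+iS^2_{\boldsymbol r,1})$ be the transverse exchange
field on the pinned layer, and define
\begin{equation}\label{Phi}
\Phi(\boldsymbol p,t)=\frac12\sum_{\boldsymbol r}e^{-i\boldsymbol p\cdot\boldsymbol r}
\langle h(\boldsymbol r,t)\,h^*(\boldsymbol 0,0)\rangle
=\int\frac{d\nu}{2\pi}\,e^{-i\nu t}\,\hat\Phi(\boldsymbol p,\nu)\;.
\end{equation}
Being a power spectrum, $\hat\Phi$ is nonnegative. It need not be even in
$\nu$, because the two senses of precession are inequivalent. For small $p$,
the quadratic part of (\ref{action}) amounts to the equation
\begin{equation}\label{lin}
\big[p^2/g_0-\omega+K(\boldsymbol p,\omega)\big]\,\psi=h\;,
\end{equation}
in which $h$ acts as noise. The kernel $K$ consists of the mean exchange field
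$Jm(1)$ minus the linear response of $h$ to $\psi$. By the
fluctuation-dissipation theorem (FDT),
\begin{equation}\label{K}
K(\boldsymbol p,\omega)=Jm(1)-\Phi(\boldsymbol p,0)
-i\omega\int_0^\infty\!dt\,e^{i\omega t}\,\Phi(\boldsymbol p,t)\;.
\end{equation}
A uniform static tilt of the layer rotates the equilibrium state of the
substrate rigidly. Hence
\begin{equation}\label{Ward}
X(z,t)\equiv\sum_{\boldsymbol r}\big\langle S^1_{\boldsymbol 0,z}(t)\,
{\rm Re}\,h(\boldsymbol r,0)\big\rangle
\quad\text{satisfies}\quad X(z,0)=m(z)\;.
\end{equation}
For $z=1$ this says that the first two terms of (\ref{K}) cancel at
$\boldsymbol p=\boldsymbol 0$, which leaves
\begin{equation}\label{spec}
K(\boldsymbol 0,\omega)=-\omega\int\frac{d\nu}{2\pi}\,
\frac{\hat\Phi(\boldsymbol 0,\nu)}{\nu-\omega-i0}\;.
\end{equation}

According to (a) and (c), the correlation function of $h$ scales as
$r^{-4}\,Y(tr^{-\mathfrak z})$. Its sum over $\boldsymbol r$ converges and decays
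as $|t|^{-a}$. Since $a<1$, this tail is not integrable and dominates the
spectrum at small $\nu$:
\begin{equation}\label{Apm}
\hat\Phi(\boldsymbol 0,\nu)=[A_\pm+o(1)]\,|\nu|^{a-1}
\quad\text{for }\nu\to0^\pm\;,\qquad A_\pm\ge0\;.
\end{equation}
We insert this into (\ref{spec}) and use
$\int_0^\infty d\nu\,\nu^{a-1}/(\nu+s)=\pi s^{a-1}/\sin\pi a$. The result is
\begin{equation}\label{K0}
K(\boldsymbol 0,\omega)\approx\kappa\,e^{-i\theta}(-i\omega)^a\;,\qquad
\kappa\,e^{-i\theta}=\frac{A_+e^{-i\pi a/2}+A_-e^{i\pi a/2}}{2\sin\pi a}\;.
\end{equation}
The angle depends only on the universal ratio $A_-/A_+$, and the positivity of
$A_\pm$ gives $|\theta|\le\pi a/2$. Physically, $K$ describes spin pumping
\cite{TBB}, which is known to be enhanced when the absorbing magnet approaches
its Curie point \cite{OASM}. At the normal fixed point it takes a fractional
form that dominates the layer's own precession term $-\omega$ in (\ref{lin}).

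We must exclude that both amplitudes vanish. By the FDT, $X(z,t)$ is the
transverse magnetization per unit angle that remains at depth $z$ a time $|t|$
after a small tilt has been removed. By (c) it relaxes on the time scale
$z^{\mathfrak z}$. Average $X$ over $t$ with a normalized Gaussian of width
$t_0=\varepsilon z^{\mathfrak z}$. For small fixed $\varepsilon$ and large $z$,
(\ref{Ward}) shows that this average exceeds $m(z)/2$. The Schwarz inequality
then yields
\begin{equation}\label{Schwarz}
\frac{m(z)^2}4\le
\sum_{\boldsymbol r}\big\langle S^1_{\boldsymbol r,z}S^1_{\boldsymbol 0,z}\big\rangle
\int\frac{d\nu}{2\pi}\,\hat\Phi(\boldsymbol 0,\nu)\,e^{-\nu^2t_0^2}\;.
\end{equation}
The static sum scales as $z^{1-\eta}$ and the left-hand side as $z^{-1-\eta}$.
The integral is therefore bounded below by a positive multiple of
$z^{-2}\propto t_0^{-a}$. By (\ref{Apm}) it equals
$[A_++A_-+o(1)]\,\Gamma(a/2)\,t_0^{-a}/4\pi$. Thus $A_++A_->0$, and $\kappa>0$.

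Next we ask how the fluctuations of $\boldsymbol n$ renormalize the action.
Counterterms are local, invariant under spin rotations and the symmetries of
the square lattice, and contain at least one auxiliary field. They are
irrelevant if the dimension of their integrand exceeds $2+\mathfrak z$. At $g=0$
the field $\boldsymbol n$ is dimensionless, and (\ref{W}) assigns the dimension
$\mathfrak z$ to $\tilde{\boldsymbol n}$. The pinned substrate conserves the
component of the order parameter along $\boldsymbol n$. The corresponding
auxiliary field $\tilde\phi_\|$ and chemical potential $\mu_\|$ of model J obey
Neumann conditions \cite{DJ92,KKD}. Their boundary values have the dimension
$3-(1+\eta)/2=\mathfrak z$.

The response partners of static operators have dimension $2+\mathfrak z$ or more.
Equality holds only for the partner of $\boldsymbol\tau$, which is a tangent
vector and cannot form an invariant by itself. Furthermore, since
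$\mathfrak z>2$, \emph{any term containing two of the factors}
$\tilde{\boldsymbol n}$, $\tilde\phi_\|$, $\mu_\|$, $\partial_t$ \emph{is
irrelevant}. This covers the precession term in (\ref{action}), as well as local
damping and local noise. There remain
\begin{equation}\label{list}
\tilde{\boldsymbol n}\cdot\boldsymbol\tau\,,\quad
\tilde{\boldsymbol n}\cdot(\boldsymbol n\times\boldsymbol\tau)\,,\quad
\tilde{\boldsymbol n}\cdot(\boldsymbol n\times\nabla^2\boldsymbol n)\,,\quad
\tilde\phi_\|\,,\quad\tilde\phi_\|(\nabla\boldsymbol n)^2\,,\quad
\tilde{\boldsymbol n}\cdot\nabla^2\boldsymbol n\,.
\end{equation}
The first two are redundant. They are removed by rescaling
$\tilde{\boldsymbol n}$ and rotating it about $\boldsymbol n$, which restores the
normalization of (\ref{W}). The third would add an imaginary term
$\propto ip^2$ to the real kernel $p^2/g_0+K(\boldsymbol p,0)$. The FDT forbids
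this, because the response at $\omega=0$ must be the static one. The fourth and
fifth are then uncompensated sources of spin and are excluded by the
conservation law.

Only the stiffness is left to be renormalized, along with the amplitude $Z$ of
the surface spin. Both renormalizations are visible at $\omega=0$, so they are
the static ones of (\ref{flow}). In particular, $\kappa$ \emph{and} $\theta$
\emph{do not run}. The deep substrate follows the direction of the
coarse-grained surface spin, whatever its length, so no factor $Z$ multiplies
$\mathcal W$. The RG equation for the structure factor has the solution
\begin{equation}\label{RG}
\hat C_{11}(\boldsymbol p,\omega)\approx
Z(l)\,\hat C_{\rm ren}\big(\boldsymbol p,\omega;g(l),e^{-l}\big)\;,
\end{equation}
where $\hat C_{\rm ren}$ is the transform of
$\frac13\langle\boldsymbol n\cdot\boldsymbol n\rangle$, renormalized at the
momentum scale $e^{-l}$. We choose $l=l_\omega$.

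In statics, $K$ is a perturbation of $p^2/g$. Here the two are comparable, and
the expansion must be organized differently. Put
$\boldsymbol r=\boldsymbol r'/\sqrt g$. The renormalized action becomes
\begin{equation}\label{resc}
\mathcal J=\frac1g\int\!dt\,d^2r'\,
\Big\{-\tilde{\boldsymbol n}\cdot\nabla'^2\boldsymbol n
+w\big[\boldsymbol n,\tilde{\boldsymbol n};\sqrt g\,\nabla'\big]\Big\}\;,
\end{equation}
where $w$ is the density of $\mathcal W$. It is nonlinear and nonlocal in time,
but depends on $g$ only through the gradients. Each loop thus carries a factor
$g$, and for $g\to0$ the vertices of $w$ are needed only at zero momentum.

This counting could fail if the momentum integrals of the limiting theory
diverged like powers. They would be cut off at $k'\sim g^{-1/2}$, where the
momentum dependence of $w$ sets in, and would produce inverse powers of $g$.
To see that this does not happen, treat the noise term as one of the vertices of
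$w$. Every line is then a response propagator
$[k'^2+K(\boldsymbol 0,\nu)]^{-1}$. Consider a connected graph or subgraph with
$I$ lines, $V_s$ stiffness vertices, and $V_w$ vertices without gradients.
It has $L=I-V_s-V_w+1$ loops. At fixed frequencies, the degree of divergence of
its momentum integrals is at most
\begin{equation}\label{degree}
2L-2I+2V_s=2-2V_w\;.
\end{equation}
This is positive only if $V_w=0$. A stiffness vertex has one
$\tilde{\boldsymbol n}$ leg and every line uses up one such leg, so in this case
$I\le V_s$ and $L\le1$. The only loop of this kind is a closed response loop,
which the Jacobian cancels. All other momentum integrals give at most powers of
$\ln g$.

The divergences at large frequencies are removed by the counterterms found
above. Infrared logarithms arise from correlation lines whose momentum and
frequency both vanish. Such a line represents a uniform static rotation. It
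drops out of the invariant $\langle\boldsymbol n\cdot\boldsymbol n\rangle$ by the
mechanism known from the static sigma model \cite{ED}. The loop corrections to
$\hat C_{\rm ren}$ are therefore of relative order $g$, up to powers of $\ln g$.

It follows that the zero-loop term is asymptotically exact. Equation
(\ref{spec}) gives ${\rm Im}\,K=-\omega\hat\Phi/2$, so the spectrum of
$\frac12\langle\psi\psi^*\rangle$ is
\begin{equation}\label{S}
S(\omega)=\frac{\hat\Phi(\boldsymbol 0,\omega)}{|p^2/g+K(\boldsymbol 0,\omega)|^2}
=\frac2\omega\,{\rm Im}\,\frac1{p^2/g+K(\boldsymbol 0,\omega)}\;,
\end{equation}
and $\hat C_{\rm ren}\approx[S(\omega)+S(-\omega)]/3$. By (\ref{K0}),
$K(\boldsymbol 0,\pm|\omega|)\approx\kappa|\omega|^ae^{\mp i\gamma_\pm}$.
We arrive at
\begin{equation}\label{master}
\hat C_{11}(\boldsymbol p,\omega)\approx\frac{2Z(l_\omega)}{3|\omega|}\sum_\pm
{\rm Im}\,\frac1{p^2/g(l_\omega)+\kappa|\omega|^ae^{-i\gamma_\pm}}\;,
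\end{equation}
valid for $\omega\to0$ with $p^2/(g|\omega|^a)$ bounded.

All of (\ref{main})--(\ref{Cloc}) follow from this formula. At fixed $x$ one has
$l_\omega=\ln(1/p)+O(\ln\ln(1/p))$. Thus $g$ and $Z$ may be taken at
$l=\ln(1/p)$, and $g\kappa|\omega|^a/p^2\approx|x|^a$. This gives (\ref{main})
and (\ref{sigma}). Setting $p=0$ gives (\ref{C0}). For the integral over
$\boldsymbol p$ we note that, with $u=a\ln|x|$,
\begin{equation}\label{cosh}
|x|\,\sigma(x)=\frac12\sum_\pm\frac{\sin\gamma_\pm}{\cosh u+\cos\gamma_\pm}\;,
\qquad
\int_{-\infty}^\infty\!du\,|x|\,\sigma(x)=\gamma_++\gamma_-=\pi a\;.
\end{equation}
The integral is dominated by $|x|\sim1$ and equals $Zga/(6|\omega|)$, which is
(\ref{Cloc}).

Two checks are available. First, (\ref{cosh}) implies $\int\sigma\,dx/2\pi=1$
for every $\theta$, so (\ref{main}) exhausts the static structure factor.
Second, the local spectrum puts the weight $Zg\,dl/3\pi$ into the frequency
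shell corresponding to $dl$. This equals $-dZ/3$, as the static flow
(\ref{flow}) requires. Summing the shells with $|\omega|<1/t$ gives the
autocorrelation function
$C_{11}(\boldsymbol r{=}\boldsymbol 0,t)\approx B\,(\mathfrak z^{-1}\ln t)^{-q}$.

We now turn to the line shape. By (\ref{cosh}), $|x|\sigma(x)$ is invariant
under $x\to1/x$. Hence $\omega_p$ is the median frequency of the spectrum, which
is the characteristic frequency in the sense of Halperin and Hohenberg
\cite{HH69}. Its ratio to the bulk frequency diverges as
$[\ln(1/p)]^{1.2405}$. The fraction of the spectral weight in any window
$|\omega|<{\rm const}\;p^{\mathfrak z}$ tends to zero. The laws (\ref{ord})
therefore \emph{cannot} be repaired by setting $\eta_\|=-1$ and attaching the
static factor $l^{-q-1}$. That recipe misses the shift of the frequency scale,
and it gives the wrong power of the logarithm in (\ref{C0}). A static
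counterpart of the shift is the growth of the finite-size ratio $\xi/L$ as
$(\ln L)^{1/2}$ \cite{PT,HDL}.

By the FDT, the normalized correlation function of $\psi$ has the Laplace
transform $s^{a-1}/(s^a+e^{i\theta}\omega_p^a)$. Inverting it term by term, we
find that a surface mode relaxes as
\begin{equation}\label{ML}
\frac{C_{11}(\boldsymbol p,t)}{\chi_{11}(p)}\to
{\rm Re}\,E_a\big(-e^{i\theta}|\omega_pt|^a\big)\;,\qquad
E_a(y)=\sum_{k=0}^\infty\frac{y^k}{\Gamma(1+ak)}\;.
\end{equation}
For $\theta=0$ this would be the Cole--Cole law of dielectric relaxation
\cite{CC}. For large $\omega_pt$ it decays as
$\cos\theta\,(\omega_pt)^{-a}/\Gamma(1-a)$. The tail is always present, since
$\cos\theta\ge\cos(\pi a/2)\simeq0.30$. It corresponds to a central peak
$\sigma\propto|x|^{a-1}$, which holds down to $|\omega|\sim p^{\mathfrak z}$,
where the momentum dependence of $K$ enters.

Surface spin waves correspond to zeros of $1+e^{-i\theta}(-ix)^a$, continued
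through the real axis. These lie on the circle $|x|=1$. The nearest ones are at
angles $\delta_\pm=(\pi\mp\theta)/a-\pi/2$ below the positive and negative real
half-axes. The bound on $\theta$ gives
\begin{equation}\label{bound}
\delta_\pm\ge\frac\pi a-\pi=\frac\pi4\,(1-\eta)\simeq43.3^\circ\;.
\end{equation}
The damping rate of a surface spin wave is thus at least $0.942$ times its
frequency, although the surface stiffness diverges. Equality holds if $A_-=0$.
That is the value in a harmonic approximation, in which all modes of the pinned
ferromagnet precess in the same sense. In this case $\sigma$ has side maxima at
$|x|\simeq0.72$. We have not calculated the true value of $\theta$. The
exponents, the median property, and the results (\ref{Cloc}) and (\ref{bound})
do not depend on it.

For the \emph{antiferromagnet} ($J,J_1<0$) the angle is fixed by symmetry. The
statics is unchanged, $\boldsymbol n$ is the staggered surface spin, and
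$\boldsymbol p$ is measured from $(\pi,\pi)$. In premise (c), model J is replaced
by model G, for which $\mathfrak z=3/2$ \cite{HH77,HH69} and $a=4/3$. The
fields $\tilde\phi_\|$ and $\mu_\|$ now refer to the conserved uniform
magnetization and again have the dimension $\mathfrak z$. Terms with three
factors of this dimension are irrelevant, but those with two are not. Up to a
total derivative, we must add to (\ref{list})
\begin{equation}\label{listAF}
\tilde{\boldsymbol n}^2\,,\quad\tilde{\boldsymbol n}\cdot\dot{\boldsymbol n}\,,\quad
\tilde\phi_\|^2\,,\quad\tilde\phi_\|\,\mu_\|\,,\quad
\tilde{\boldsymbol n}\cdot(\boldsymbol n\times\dot{\boldsymbol n})\,.
\end{equation}
The first four describe an exchange of spin with an external bath and violate
the conservation law. The last is odd under a translation by one lattice
constant along the surface, which reverses $\boldsymbol n$ and
$\tilde{\boldsymbol n}$. So none of them is generated.

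The same translation, combined with a spin rotation by $\pi$ about
$\boldsymbol e_1$, is a symmetry of the pinned system and exchanges the two senses
of precession. Hence $\hat\Phi(\boldsymbol 0,\nu)$ is even and $A_+=A_-$.
Combining $\nu$ with $-\nu$ makes (\ref{spec}) convergent for $a<2$, and
(\ref{K0}) holds with $\theta=0$ and $\kappa=A_+/\sqrt3$. The arguments based on
(\ref{Schwarz}) and (\ref{degree}) are unchanged. We obtain
\begin{equation}\label{AF}
\omega_p=\Big[\frac\alpha\kappa\,p^2\ln\frac1p\Big]^{3/4},\qquad
\sigma(x)=\frac{\sqrt3\,|x|^{1/3}}{1-|x|^{4/3}+|x|^{8/3}}\;.
\end{equation}
This line shape has no free parameter. It has a dip at the center, and its
spin-wave poles lie at $x=(\pm1-i)/\sqrt2$.

The classification of boundary terms also covers the \emph{special} transition
of the ferromagnet. Terms with two factors of dimension $\mathfrak z$ remain
irrelevant there. By the conservation law, a single auxiliary field must carry a
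gradient and multiply a boundary current. The dimension of such a current exceeds
$1$ unless it is conserved within the surface alone, so these terms are
irrelevant too. No dynamic surface field arises, and the scaling argument of
Ref.~\cite{KKD} gives laws of the form (\ref{ord}) with
$\eta_\|^{\rm sp}=-0.473(2)$ \cite{PT}. The exponent of
$1/|\omega|$ in $\hat C_{11}(\boldsymbol 0,\omega)$ is thus $0.856(5)$ at the
ordinary transition \cite{KKD} and $1.594(1)$ at the special one. At the
extraordinary-log transition it is $1.80610(1)$, with the logarithm shown in
(\ref{C0}).

Besides the usual bulk corrections to scaling, two others must be allowed for
in a test. The first are the loop corrections of order $g$. They decay only
logarithmically, but can be made small from the outset by choosing $J_1$ large.
One should then use (\ref{master}) with the running value
$1/g\simeq1/g_0+\alpha l$. The second come from the irrelevant precession and
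damping terms of the ferromagnet. They add a nonuniversal term linear in
$\omega$ to $K$, of relative size $|\omega|^{1-a}\simeq|\omega|^{0.19}$. Their
leading effect is included by keeping $K(\boldsymbol 0,\omega)-\omega$ in
(\ref{S}), with $K$ taken from (\ref{spec}). A spin-dynamics simulation with a
pinned layer would give $\hat\Phi$, and hence $\kappa$ and $\theta$. Together with
static data, this would fix the prediction for the free surface completely. The
simulations of Ref.~\cite{KKD}, with $J_1/J\le1$, lie in the ordinary regime and
are not affected by our results.

In summary, we have extended the theory of the dynamic surface critical
behavior of isotropic Heisenberg ferromagnets from the ordinary transition to
strong surface exchange. At the extraordinary-log transition the surface has
its own, logarithmically enhanced frequency scale. Its asymptotic line shape is
given by (\ref{sigma}), in which only the angle $\theta$ remains to be
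calculated, and by the parameter-free form (\ref{AF}) for the antiferromagnet.
Scattering experiments would require strongly enhanced surface exchange, and
wavelengths at which surface anisotropy and dipolar forces are still negligible.

\end{document}
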